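\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mt}{\widetilde{m}}

\title{A Short Construction of Non-2-DP-Colorable Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mt_2(r)$ be the least number of edges in an $r$-uniform hypergraph that is not $2$-DP-colorable. Bernshteyn and Kostochka showed that the counting bound $\mt_2(r)\geq 2^{r-1}$ is nearly attained, namely
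\[
\mt_2(r)\,\leq\,2^{r-1}+2^{\lfloor r/2\rfloor}\qquad\text{for all } r\geq 1.
\]
We give a short proof of this inequality. We keep the first of their two families of edges and replace the rest of their argument by a walk with steps of length $1$ and $2$. The proof uses no induction on $r$, no parity invariant, and no sporadic configuration. As a by-product, we asymptotically halve the error term for even $r$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypergraph coloring}

All hypergraphs in this note are finite and have no repeated edges. A \emph{coloring} of a set $X$ is a function $f\colon X\to\set{0,1}$. A subset of $X$ is \emph{monochromatic} if $f$ is constant on it, and \emph{bichromatic} otherwise. Erd\H{o}s and Hajnal \cite{EH} asked for the least number $m_2(r)$ of edges in an $r$-uniform hypergraph in which every coloring has a monochromatic edge. Counting gives $m_2(r)\geq 2^{r-1}$, but the true value is much larger.

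\begin{theo}[Radhakrishnan--Srinivasan \cite{RS}; Erd\H{o}s \cite{Erd}]\label{theo:classical}
We have $m_2(r)=\Omega(\sqrt{r/\log r}\cdot 2^r)$ and $m_2(r)=O(r^2\cdot 2^r)$.
\end{theo}

\subsection{Hypergraph DP-coloring}

DP-coloring was defined for graphs by Dvo\v{r}\'ak and Postle \cite{DP} and extended to hypergraphs by Bernshteyn and Kostochka \cite{BK}. We only need the case of two colors. For a map $\phi$ with values in $\set{0,1}$, put $\overline{\phi}:=1-\phi$. We write $\phi\subseteq f$ when $f$ extends $\phi$.

\begin{defn}
Let $\HH$ be a hypergraph on $X$. A \emph{$2$-fold cover} of $\HH$ is a family $\F$ of maps $\phi\colon e\to\set{0,1}$, where $e\in\HH$, in which distinct maps with the same domain are of the form $\phi$, $\overline{\phi}$. An \emph{$\F$-coloring} is a coloring of $X$ that extends no member of $\F$. If there is an $\F$-coloring for every $2$-fold cover $\F$, then $\HH$ is \emph{$2$-DP-colorable}. We write $\mt_2(r)$ for the least number of edges in an $r$-uniform hypergraph that is not $2$-DP-colorable.
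\end{defn}

Ordinary coloring corresponds to the cover by constant maps, so $\mt_2(r)\leq m_2(r)$. Each edge rules out at most a $2^{1-r}$ fraction of the colorings, so $\mt_2(r)\geq 2^{r-1}$.

\subsection{Results on DP-coloring with 2 colors}

The main theorem of \cite{BK} says that, in contrast to Theorem~\ref{theo:classical}, the counting bound is now asymptotically correct.

\begin{theo}[Bernshteyn--Kostochka \cite{BK}]\label{theo:main}
For every $r\geq 1$, we have $\mt_2(r)\leq 2^{r-1}+2^{\lfloor r/2\rfloor}$.
\end{theo}

Potapov \cite{Pot} later proved the stronger statement $\mt_2(r)=2^{r-1}$ for odd $r$, by applying a substitution operation to an explicit table of $32$ faces of the $8$-dimensional cube. His theorem does not cover even $r$, and we neither use nor reprove it.

Our purpose is to give a simpler proof of Theorem~\ref{theo:main} for all $r$. The proof in \cite{BK} first passes, by two recursive inequalities, to an auxiliary problem of even uniformity. It then builds a cyclic family of maps on disjoint pairs of vertices. This family forces every pair to be bichromatic and, by an inductive computation, also fixes the parity of a certain sum of colors. A second cyclic family, on pairs that cross the first ones, contradicts this parity. Finally, the second family is padded to the correct uniformity.

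We borrow from \cite{BK} the first cyclic family, together with the extra vertex that turns it into a cover. We also borrow the idea behind the padding: a bichromatic pair fills two places in an edge at the cost of one binary choice. The new point is that bichromatic pairs are enough, so that the parity, the second cyclic family, and the reductions can all be dropped. Instead we walk along the pairs, letting the coloring of each pair decide whether the next step has length $1$ or $2$. This is a decision tree, a standard device for covering the cube. Its usual defect is that sibling leaves read the same vertices. We avoid this by taking only the vertex of color $0$ from the last pair. The whole proof is in Section~\ref{sec:construction} and uses no outside results.

\subsection{Further results}

Our hypergraph has only $2r-1$ vertices, and this allows us to feed the construction into itself. We have not found the resulting bound in the literature. It improves on Theorem~\ref{theo:main} for every even $r\geq 6$.

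\begin{theo}\label{theo:even}
For even $r\geq 2$, we have $\mt_2(r)\leq 2^{r-1}+2^{r/2-1}+2^{\lfloor r/4\rfloor}$.
\end{theo}

Following \cite{BK}, call a family of maps \emph{unary} if their domains are pairwise distinct. Let $\mt_2'(r)$ be the least size of a unary family $\F$ of maps, each defined on $r$ vertices, for which there is no $\F$-coloring. For completeness, we also include brief proofs of the two companions of Theorem~\ref{theo:main}.

\begin{theo}[Bernshteyn--Kostochka \cite{BK}]\label{theo:unary}
For every $r\geq 2$, we have $\mt_2'(r)\leq 2^r+2^{\lceil r/2\rceil}$.
\end{theo}

\begin{theo}[Bernshteyn--Kostochka \cite{BK}]\label{theo:lower}
For even $r\geq 2$, we have $\mt_2(r)\geq 2^{r-1}+1$.
\end{theo}

Theorems~\ref{theo:even} and~\ref{theo:unary} are proved in Section~\ref{sec:upper}, and Theorem~\ref{theo:lower} in Section~\ref{sec:lower}. The proof of Theorem~\ref{theo:main} does not depend on either section.

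\section{The construction}\label{sec:construction}

Let $P_0:=\set{x_{0,0}}$ and $P_i:=\set{x_{i,0},x_{i,1}}$, $i\geq 1$, where all the vertices $x_{i,a}$ are distinct. The sets $P_i$ with $i\geq 1$ are called \emph{pairs}.

\subsection{Monochromatic pairs}

For $n\geq 1$ and $s\in\set{0,1}^n$, define a map $\alpha_s$ on $\set{x_{1,s_1},\ldots,x_{n,s_n}}$ by
\[
\alpha_s(x_{i,s_i}):=s_{i+1},\qquad\text{where } s_{n+1}:=s_1.
\]
These maps form the cyclic family of \cite{BK}.

\begin{lemma}\label{lemma:cycle}
If a coloring $f$ is constant on one of $P_1,\ldots,P_n$, then $\alpha_s\subseteq f$ for some $s\in\set{0,1}^n$.
\end{lemma}

\begin{proof}
Put $f_i(a):=f(x_{i,a})$. One of the maps $f_i\colon\set{0,1}\to\set{0,1}$ is constant, so $f_n\circ\cdots\circ f_1$ is constant and has a fixed point $s_1$. Set $s_{i+1}:=f_i(s_i)$ for $1\leq i\leq n$. Then $s_{n+1}=s_1$ and $\alpha_s\subseteq f$.
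\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:main}

For $r=1$ take a single edge, and for $r=2$ take a triangle. Now let $r\geq 3$ and write $r=2\ell+\epsilon$ with $\epsilon\in\set{0,1}$. On the vertex set $X:=P_0\cup P_1\cup\cdots\cup P_{r-1}$ we define two kinds of maps.

\smallskip
\noindent\emph{Cycles.} For $s\in\set{0,1}^{r-1}$, let $\phi_s$ be the extension of $\alpha_s$ that sends $x_{0,0}$ to $0$. Its domain has $r$ vertices, one from each $P_i$, and it determines $s$.

\smallskip
\noindent\emph{Walks.} For $t\in\set{0,1}^{\ell}$, put
\[
p_1:=\epsilon+1\qquad\text{and}\qquad p_{j+1}:=p_j+1+t_j\quad\text{for } 1\leq j<\ell,
\]
so that $p_\ell\leq\epsilon+1+2(\ell-1)=r-1$. Let
\[
e_t:=P_\epsilon\cup P_{p_1}\cup\cdots\cup P_{p_{\ell-1}}\cup\set{x_{p_\ell,t_\ell}}.
\]
Define $\psi_t$ to be $0$ on $x_{\epsilon,0},x_{p_1,t_1},\ldots,x_{p_\ell,t_\ell}$ and $1$ on the rest of $e_t$ (see Figure~\ref{fig:walks}). We have
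\[
|e_t|=(1+\epsilon)+2(\ell-1)+1=r.
\]
The set $e_t$ determines $t$: the gaps between $p_1,\ldots,p_\ell$ give $t_1,\ldots,t_{\ell-1}$, and the last vertex gives $t_\ell$. Since $r\geq 3$, the set $e_t$ contains all of $P_1$, so it is not the domain of any $\phi_s$.

\begin{figure}[ht]
\centering
\begin{tabular}{c||c|cc|cc|cc}
 & $x_{0,0}$ & $x_{1,0}$ & $x_{1,1}$ & $x_{2,0}$ & $x_{2,1}$ & $x_{3,0}$ & $x_{3,1}$\\\hline\hline
$\psi_{00}$ & $0$ & $0$ & $1$ & $0$ & & & \\
$\psi_{01}$ & $0$ & $0$ & $1$ & & $0$ & & \\
$\psi_{10}$ & $0$ & $1$ & $0$ & & & $0$ & \\
$\psi_{11}$ & $0$ & $1$ & $0$ & & & & $0$
\end{tabular}
\caption{The maps $\psi_t$ for $r=4$.}\label{fig:walks}
\end{figure}

Thus the domains of these maps form an $r$-uniform hypergraph with $2^{r-1}+2^\ell$ edges, and the family $\F$ of all $\phi_s$, $\overline{\phi_s}$, $\psi_t$, $\overline{\psi_t}$ is a $2$-fold cover of it. We show that every coloring $f$ of $X$ extends a member of $\F$. As $\F$ is closed under $\phi\mapsto\overline{\phi}$, we are free to replace $f$ by $\overline{f}$.

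\smallskip
\noindent\emph{Case 1: some pair is monochromatic.} We may assume $f(x_{0,0})=0$. By Lemma~\ref{lemma:cycle}, $\phi_s\subseteq f$ for some $s$.

\smallskip
\noindent\emph{Case 2: every pair is bichromatic.} We may assume $f(x_{\epsilon,0})=0$. Since $p_j$ depends only on $t_1,\ldots,t_{j-1}$, we can choose $t_1,\ldots,t_\ell$ one at a time so that $f(x_{p_j,t_j})=0$ for all $j$. Then $f$ vanishes wherever $\psi_t$ does. Every other vertex of $e_t$ shares a pair with one of these vertices, so it has color $1$. Hence $\psi_t\subseteq f$. \qed

\section{Further upper bounds}\label{sec:upper}

In this section, sums of colors are taken modulo $2$.

\subsection{Proof of Theorem~\ref{theo:even}}

Let $r=2\ell$. Section~\ref{subsec:main} gives an $\ell$-uniform hypergraph on $2\ell-1=r-1$ vertices, with at most $2^{\ell-1}+2^{\lfloor\ell/2\rfloor}$ edges, and a $2$-fold cover $\G$ of it with no $\G$-coloring. Name its vertices $1,\ldots,r-1$. For $\chi\in\G$, define
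\[
\chi^*(x_{i,a}):=\chi(i)+a\qquad\text{for } i\in\dom(\chi) \text{ and } a\in\set{0,1}.
\]
The domain of $\chi^*$ is a union of $\ell$ pairs, and $(\overline{\chi})^*=\overline{\chi^*}$. So the maps $\chi^*$, together with $\phi_s$ and $\overline{\phi_s}$ for $s\in\set{0,1}^{r-1}$, form a $2$-fold cover of an $r$-uniform hypergraph with at most $2^{r-1}+2^{\ell-1}+2^{\lfloor\ell/2\rfloor}$ edges.

A coloring $f$ with a monochromatic pair extends some $\phi_s$ or $\overline{\phi_s}$, as in Case~1. Otherwise $f(x_{i,a})=f(x_{i,0})+a$ for all $1\leq i\leq r-1$ and $a\in\set{0,1}$. The coloring $i\mapsto f(x_{i,0})$ extends some $\chi\in\G$, and then $\chi^*\subseteq f$. \qed

\subsection{Proof of Theorem~\ref{theo:unary}}

Suppose $r$ is odd, and take the maps $\phi_s$ and $\psi_t$ of Section~\ref{subsec:main} for uniformity $r+1$. Here $\epsilon=0$, so they all send $x_{0,0}$ to $0$, and Cases~1 and~2 show that every coloring with $f(x_{0,0})=0$ extends one of them. Deleting $x_{0,0}$ leaves the required unary family, of size $2^r+2^{(r+1)/2}$.

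For $r=2\ell$ we condense the parity argument of \cite{BK}. Take the maps $\alpha_s$ for $s\in\set{0,1}^r$. For $t\in\set{0,1}^\ell$, with $t_{\ell+1}:=t_1$, add the map
\[
\beta_t(x_{2j-1+t_j,\,a}):=a+t_j+t_{j+1}\qquad\text{for } 1\leq j\leq\ell \text{ and } a\in\set{0,1}.
\]
These $2^r+2^\ell$ maps have distinct domains of size $r$. Suppose $f$ extends no $\alpha_s$. By Lemma~\ref{lemma:cycle}, $f(x_{i,a})=a+c_i$ for some $c_1,\ldots,c_r\in\set{0,1}$. The composition in the proof of that lemma is $a\mapsto a+\sum_i c_i$, and it has no fixed point, so $\sum_i c_i$ is odd. Hence $c_{2j-1}\neq c_{2j}$ for some $j$, which means that the coloring $g(x_{j,b}):=c_{2j-1+b}+b$ is constant on one of $P_1,\ldots,P_\ell$. Lemma~\ref{lemma:cycle}, applied to $g$, gives $t$ with $c_{2j-1+t_j}+t_j=t_{j+1}$ for all $j$. Thus $\beta_t\subseteq f$. \qed

\section{The lower bound}\label{sec:lower}

We prove Theorem~\ref{theo:lower}. The argument is that of \cite{BK}; a similarly short version appears in \cite{Pot}.

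Let $r$ be even. Suppose that an $r$-uniform hypergraph with at most $2^{r-1}$ edges has a $2$-fold cover $\F$ with no $\F$-coloring. For $\phi\in\F$, let $C_\phi$ be the set of colorings that extend $\phi$. These sets contain all the colorings, there are at most $2^r$ of them, and each has density $2^{-r}$. So they form a partition, and every edge carries exactly two maps.

Fix an edge $e$ with maps $\phi$ and $\overline{\phi}$, and let $\sigma(f):=(-1)^{\sum_{x\in e}f(x)}$. The sum of $\sigma$ over all colorings is $0$. Its sum over $C_\psi$ is also $0$ whenever $\dom(\psi)\neq e$, as we see by switching the color of a fixed vertex of $e\setminus\dom(\psi)$. Therefore $\sigma$ sums to $0$ over $C_\phi\cup C_{\overline{\phi}}$. But $\sigma$ is constant on this nonempty set because $|e|$ is even, a contradiction. \qed

\end{document}
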